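\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PB}[2]{\{#1,#2\}_{\mathrm P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Boltzmann equation for electroweak baryogenesis with general self-energies and gradient-corrected collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Boltzmann equation for electroweak baryogenesis from the Kadanoff--Baym equations, through second order in gradients in the Liouville term and first order in the collision term.
The self-energy may depend on spacetime and may have any flavor, spin, and chiral structure.
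Coherence among nearly degenerate modes is retained.
For collisions in the Born approximation, we obtain the gradient corrections in closed form.
They contain a source of first order in gradients, given by the covariant derivative of the phase of the scattering amplitude along the plasma flow.
This source is absent from the semiclassical equations in current use.
It violates CP for mixing bosons and for a Dirac fermion with only gauge interactions, and its ratio to the semiclassical force term grows linearly with the wall width.
Finally, we exhibit an exact stationary state that is reproduced by our equation and is missed if this source is omitted.
\end{abstract}

\section{Introduction \label{sec:intro}}

In electroweak baryogenesis (EWBG)~\cite{Kuzmin}, the baryon asymmetry is produced at the bubble walls of a first-order electroweak phase transition.
CP-violating interactions with a moving wall create a chiral asymmetry, which diffuses into the symmetric phase and biases the sphaleron transitions there.
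The prediction is therefore controlled by the CP-violating source in the transport equations.

For walls that are thick compared with the thermal wavelength, the standard tool is the semiclassical Boltzmann equation~\cite{JPT,CJK,KPSW1,KPSW2,PSW1}.
Its source is a force of second order in the wall gradients.
In the form used in current calculations~\cite{FH,CK,Kainulainen,C2HDM}, the collision term provides no source: it vanishes on the equilibrium distribution written in terms of the kinetic momentum.

The Liouville term of this equation has been derived from the Kadanoff--Baym equations, first without self-energy corrections~\cite{KPSW1,KPSW2,PSW1} and later with thermal corrections for one fermion~\cite{Kainulainen}.
Recently, Endo, Mura, and Tsuji~\cite{EMT} extended the derivation to multi-flavor bosons and fermions at a planar steady wall.
They take the self-energy to be flavor universal and spin conserving, neglect its gradients, and assume that its absorptive part is dominated by the chiral scalar component.
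Under these conditions they find a CP-odd correction for fermions and none for bosons.
Their collision term is expressed through the Wightman self-energy, whose first-order part is not evaluated.

This first-order part matters.
A term of order $\Gamma\partial$ in the collision term, where $\Gamma$ is a collision rate, competes with the force once the wall width $L_w$ reaches the mean free path.
Whether such a term exists has been disputed.
It underlies spontaneous baryogenesis~\cite{CKN1,CKN2}, and it was included in ref.~\cite{JPT} by assuming that collisions conserve the canonical momentum in a locally constant axial field.
Collisional sources were found for one-loop Yukawa self-energies in refs.~\cite{KPSW3,PSW2}.
However, ref.~\cite{Kainulainen} concluded that they are spurious and that the collision term can be computed without gradient corrections.
The source of the VEV-insertion approximation (VIA)~\cite{Riotto}, which is also of first order, has been criticized as well~\cite{Kainulainen,PVW}.
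On the other hand, first-order effects do appear in flavor oscillations~\cite{KPS,CLRT,CLT}, and Ning~\cite{Ning} has recently computed first-order currents for fields coupled linearly to an equilibrium bath.

In the present work, we derive the Liouville and collision terms together, without the restrictions of ref.~\cite{EMT} listed above.
The result is the matrix Boltzmann equation~\eqref{eq:Boltzmann}, with the quasiparticle energy in Eq.~\eqref{eq:h1} and the collision term in Eqs.~\eqref{eq:Cweak} and \eqref{eq:Iexp}.
It contains the collisional source~\eqref{eq:Scoll}, which is covariant under changes of the local basis and holds for any number of flavors and any wall velocity.
When the CP-violating phase can be removed by a local rephasing, we obtain a necessary and sufficient condition for this source to vanish.
The condition fails for gauge scattering of a massive fermion and for flavor-dependent scattering of mixing bosons.
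We also find a CP-odd shift of the bosonic quasiparticle shell.
An exact solution confirms that the collisional source cannot be dropped, contrary to the conclusion of ref.~\cite{Kainulainen}.

We now comment on the origin of the methods.
Block diagonalization with the star product and the associated Berry connection are due to refs.~\cite{LF,EW}, and were applied to the dissipationless Keldysh equation in ref.~\cite{SB}.
The subtraction in section~\ref{sec:KBeq} is an operator version of the extended quasiparticle approximation~\cite{SL}.
Displacements given by derivatives of a scattering phase are known from nonlocal kinetic theory~\cite{MLS}, from the side jump~\cite{SNM}, and from spin transport~\cite{Weickgenannt}.
What is new here is the complete equation at the stated order for general matrix self-energies in a varying background, the covariant formula for its source, and the consequences for EWBG.

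The rest of the paper is arranged as follows.
Section~\ref{sec:KB} sets up the Kadanoff--Baym equations, and section~\ref{sec:cond} states our assumptions.
In section~\ref{sec:sol}, we construct the quasiparticle shell and the on-shell Wightman functions.
The Boltzmann equation and its sources are derived in section~\ref{sec:Boltz} and applied to bosons and fermions in section~\ref{sec:CP}.
Section~\ref{sec:concl} contains our conclusions.
In appendix~\ref{sec:compare}, we recover earlier results as special cases.

\section{Kadanoff--Baym equations \label{sec:KB}}

In this section, we write the equations for bosons ($\eta=+1$) and fermions ($\eta=-1$) in a common Hermitian form and separate the off-shell part of the Wightman functions.

\subsection{Propagators}

Let $\Phi_a$ be a complex field, where $a=1,\dots,N$ collects the flavor and spinor indices.
The Wightman functions are
\begin{align}
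 F^>_{ab}(x,y)=\langle\Phi_a(x)\Phi_b^\dagger(y)\rangle,\qquad
 F^<_{ab}(x,y)=\langle\Phi_b^\dagger(y)\Phi_a(x)\rangle .
\end{align}
We use the Wigner transform $F(k,x)=\int d^4r\,e^{ik\cdot r}F(x+r/2,x-r/2)$.
A convolution then becomes the star product
\begin{align}
 A\star B&=AB+\frac i2\PB{A}{B}+\cdots,\notag\\
 \PB{A}{B}&=\nabla_xA\cdot\nabla_kB-\nabla_kA\cdot\nabla_xB+\partial_{k^0}A\,\partial_tB-\partial_tA\,\partial_{k^0}B .
\end{align}
Braces without a subscript denote anticommutators.
A subscript $\star$ on a commutator or anticommutator means that it is taken with the star product.

The Hermitian part of the inverse propagator is
\begin{align}
 D(k,x)=
 \begin{cases}
 k^2-M^2(x)-\Pi_{\mathcal H}(k,x) & (\text{bosons})\\
 \gamma^0\big[\slashed k-M_0(x)-i\gamma^5M_5(x)-\Sigma_{\mathcal H}(k,x)\big] & (\text{fermions})
 \end{cases}.
\end{align}
In the conventions of ref.~\cite{EMT}, we define the Hermitian Wightman self-energies by $\sigma^{>,<}=i\Pi^{>,<}$ for bosons and $\sigma^{>,<}=\pm i\gamma^0\Sigma^{>,<}$ for fermions.
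The absorptive part is $\Gamma=\sigma^>-\eta\sigma^<$.

\subsection{Kadanoff--Baym equations \label{sec:KBeq}}

The retarded, advanced, and Wightman functions obey~\cite{PSW1,EMT}
\begin{align}
 \Big(D\pm\frac i2\Gamma\Big)\star G^{r,a}=1,\qquad
 \Big(D+\frac i2\Gamma\Big)\star F^\lambda=\sigma^\lambda\star G^a,\qquad
 F^>-\eta F^<=i(G^r-G^a),
 \label{eq:KB}
\end{align}
where $\lambda=<,>$.
The function $F^\lambda$ has off-shell tails of order $\Gamma$.
These enter the Liouville term at order $\Gamma\partial$, so we cannot simply discard them.
Instead, we subtract them by defining
\begin{align}
 F^\lambda_{\rm qp}\equiv F^\lambda-\frac12\big(G^r\star\sigma^\lambda\star G^r+G^a\star\sigma^\lambda\star G^a\big).
\end{align}
We act with $D\star$ and use Eq.~\eqref{eq:KB}.
The terms linear in the self-energy are
\begin{align}
 \frac12\sigma^<\star(G^a-G^r)-\frac i2\Gamma\star F^<=\frac i2\big(\sigma^<\star F^>-\sigma^>\star F^<\big),
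\end{align}
and we obtain the exact equation
\begin{align}
 D\star F^<_{\rm qp}=\frac i2\big(\sigma^<\star F^>-\sigma^>\star F^<\big)
 +\frac i4\Gamma\star\big(G^r\star\sigma^<\star G^r-G^a\star\sigma^<\star G^a\big).
 \label{eq:master}
\end{align}
The equation for $F^>_{\rm qp}$ has an extra factor $\eta$ in the first term and $\sigma^>$ in the second.
Each product in the second term has all its poles on one side of the real $k^0$ axis.
It therefore has no pinch singularity and is of order $\Gamma^2$.
The term containing $G^r+G^a$, which is usually dropped from the kinetic equation, has canceled against the subtraction.

\section{Conditions to obtain the Boltzmann equation \label{sec:cond}}

In this section, we list the three assumptions of the derivation.

\subsection{Derivative expansion and quasiparticle multiplets}

We assume that the background and the distributions vary slowly on the scale of the thermal wavelength, and write $D=D^{[0]}+D^{[1]}+\cdots$, where $[n]$ denotes the order in gradients.
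The wall need not be planar or steady.

We assume that $D^{[0]}$ has an eigenvalue $\ell(k,x)$ of constant multiplicity $d$, which vanishes at $k^0=\omega(\bm k,x)>0$ with $\partial_{k^0}\ell>0$.
We call the corresponding $d$ modes a multiplet.
Its separation in energy from all other modes must be large compared with the widths and with the inverse length and time scales of the background.
Modes that are not separated in this way are put into one multiplet, and their splitting is counted as part of $D^{[1]}$.
The two spin states of a Dirac fermion are an example, as are nearly degenerate flavors.
Antiparticles are treated as positive-energy multiplets of the conjugate field.

No condition is placed on the matrix structure or the $x$ dependence of $\Pi_{\mathcal H}$ and $\Sigma_{\mathcal H}$, which are understood to be evaluated in the actual state.
This is relevant already for a thermal self-energy.
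In the frame where the momentum parallel to the wall vanishes, the plasma moves along the wall, so that a term proportional to its four-velocity $\slashed u$ does not conserve the spin along the wall normal.

\subsection{Quasiparticle approximation}

We keep terms of first order in $\sigma^\lambda$ and denote this order by $\Gamma$.
We assume that $\sigma^\lambda$ is smooth in $k^0$ on the scale of the width, or equivalently that its memory time is short compared with the mean free time.
Orders in $\Gamma$ are accordingly counted in the sense of distributions in $k^0$, that is, at fixed relative time.

\subsection{Born approximation for the Wightman self-energy}

Consider a process with legs $j=1,\dots,n$, and let $\epsilon_j=+1$ for outgoing and $\epsilon_j=-1$ for incoming legs.
Its vertex $V$ maps the product of the incoming one-particle spaces to that of the outgoing ones.
We write its momentum-space kernel as
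\begin{align}
 \int d^4x\,e^{iQ\cdot x}\,V(k_1,\dots,k_n;x),\qquad Q\equiv\sum_j\epsilon_jk_j,
 \label{eq:vertex}
\end{align}
where $V$ is smooth in the momenta and slowly varying in $x$.
The inverse process has the vertex $V^\dagger$.
We assume that the self-energy of leg 1 is
\begin{align}
 \sigma_1^<=\sum\Tr'\big[V F^<_{\inn}V^\dagger F^>_{\out'}\big],\qquad
 \sigma_1^>=\sum\Tr'\big[V F^>_{\inn}V^\dagger F^<_{\out'}\big].
 \label{eq:Born}
\end{align}
The sum runs over processes in which leg 1 is outgoing and includes the symmetry factors.
Here $F_\inn$ and $F_{\out'}$ are the tensor products of the Wightman functions of the incoming legs and of the other outgoing legs, and $\Tr'$ is the operator trace over the latter.

This form covers one-loop self-energies from cubic couplings and sunset diagrams from quartic couplings.
It also covers tree-level scattering, with the off-shell exchanged line included in $V$.
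A leg may represent an equilibrium bath, such as a screened gauge field, with any spectral function.
The couplings may depend on $x$ and may have any flavor, spin, and chiral structure.

\section{Solution in the derivative expansion \label{sec:sol}}

In this section, we reduce $D$ to the operator $k^0-h$ acting within a multiplet, compute $h$ through first order, and identify the on-shell Wightman functions.

\subsection{Local basis transformation}

We first construct, near the shell, an invertible matrix $T$ such that
\begin{align}
 T^\dagger\star D\star T=\mathrm{diag}(\Omega,D_\perp),\qquad \Omega\equiv k^0-h(\bm k,x),
 \label{eq:block}
\end{align}
where $h$ is a Hermitian $d\times d$ matrix independent of $k^0$, and $D_\perp$ is invertible.
Let the columns of $e$ be orthonormal eigenvectors of $D^{[0]}$ with eigenvalue $\ell$, and let $e_\perp$ contain the others.
At zeroth order, Eq.~\eqref{eq:block} holds with $T^{[0]}=(\sqrt Z\,e,\,e_\perp)$, $Z=(k^0-\omega)/\ell>0$, and $h^{[0]}=\omega$.

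Suppose that Eq.~\eqref{eq:block} holds up to a Hermitian remainder $R$ of order $n$.
The replacement $T\to T\star(1+\tau)$, with $\tau$ of order $n$, adds $\tau^\dagger\Lambda+\Lambda\tau$ to the remainder, where $\Lambda=\mathrm{diag}(k^0-\omega,D_\perp^{[0]})$.
We choose the blocks
\begin{align}
 \tau_{21}=-\big(D_\perp^{[0]}\big)^{-1}R_{21},\qquad
 \tau_{11}=-\frac{R_{11}-R_{11}|_{k^0=\omega}}{2(k^0-\omega)},\qquad \tau_{12}=\tau_{22}=0 .
\end{align}
This removes the off-diagonal blocks and leaves $h^{[n]}=-R_{11}|_{k^0=\omega}$, while $R_{22}$ is absorbed into $D_\perp$.
Thus Eq.~\eqref{eq:block} holds order by order.

Let $W_T$ and $Y_T$ be the first $d$ columns of $T$ and of the star inverse of $T^\dagger$, respectively.
They satisfy $D\star W_T=Y_T\star\Omega$ and $Y_T^\dagger\star W_T=1$.
We next write $W_T=W+\Xi\star\Omega$ with $W$ independent of $k^0$.
This is done at each order by evaluating the remainder at $k^0=\omega$ and dividing the difference by $k^0-\omega$.
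With $Y\equiv Y_T-D\star\Xi$ and $\Theta\equiv-Y_T^\dagger\star\Xi-\Xi^\dagger\star Y$, we have
\begin{align}
 D\star W=Y\star\Omega,\qquad Y^\dagger\star W=1+\Theta\star\Omega .
 \label{eq:WY}
\end{align}
The matrix $W$ generalizes the local mass basis.

\subsection{Quasiparticle shell}

We define the on-shell quantities
\begin{align}
 w\equiv W^{[0]},\qquad \bar D\equiv D^{[0]}\big|_{k^0=\omega},\qquad \rho\equiv\partial_{k^0}D^{[0]}\big|_{k^0=\omega},
\end{align}
which are functions of $(\bm k,x)$ and obey $\bar Dw=0$ and $w^\dagger\rho w=1$.
Without self-energies, $\rho=2\omega$ for bosons and $\rho=1$ for fermions.
The zeroth order of Eq.~\eqref{eq:WY} gives $Y^{[0]}=\rho w$ on the shell.
Its first order, evaluated at $k^0=\omega$, is
\begin{align}
 \bar DW^{[1]}+D^{[1]}w+\frac i2\PB{D^{[0]}}{w}=-\rho w\,h^{[1]}+\frac i2\PB{Y^{[0]}}{k^0-\omega}.
 \label{eq:first}
\end{align}
Let $d/dt\equiv\partial_t+\nabla_k\omega\cdot\nabla_x-\nabla_x\omega\cdot\nabla_k$ be the derivative along the classical trajectory.
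The chain rule gives
\begin{align}
 \PB{D^{[0]}}{w}=\PB{\bar D}{w}+\rho\frac{dw}{dt},\qquad
 \PB{Y^{[0]}}{k^0-\omega}=-\frac{d(\rho w)}{dt}.
\end{align}
We multiply Eq.~\eqref{eq:first} by $w^\dagger$ and use $w^\dagger\partial\bar D=-\partial w^\dagger\bar D$ and $w^\dagger\partial(\rho w)=-\partial w^\dagger\rho w$.
This yields
\begin{align}
 h^{[1]}=\delta\omega-A_t-\nabla_k\omega\cdot\bm A_x+\nabla_x\omega\cdot\bm A_k,
 \label{eq:h1}
\end{align}
where
\begin{align}
 \delta\omega&=-w^\dagger D^{[1]}w+\frac i2\big(\nabla_xw^\dagger\cdot\bar D\,\nabla_kw-\nabla_kw^\dagger\cdot\bar D\,\nabla_xw\big),
 \label{eq:domega}\\
 A_a&=\frac i2\big(w^\dagger\rho\,\partial_aw-\partial_aw^\dagger\rho\,w\big),\qquad a\in\{t,\bm x,\bm k\}.
 \label{eq:A}
\end{align}

The basis within the multiplet is arbitrary.
Under a unitary change $w\to wU(\bm k,x)$, we have $\delta\omega\to U^\dagger\delta\omega\,U$ and $A_a\to U^\dagger A_aU+iU^\dagger\partial_aU$.
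Hence $k_\mu$ is a canonical momentum, and the basis-covariant kinetic momentum is $k_\mu+A_\mu$.

\subsection{On-shell part of the Wightman functions}

Equation~\eqref{eq:master} implies $D\star F^\lambda_{\rm qp}=\mathcal O(\Gamma)$.
Since $D_\perp$ is invertible, only the multiplet block of $F^\lambda_{\rm qp}$ survives near the shell at order $\Gamma^0$.
This block is annihilated by $\Omega$ from both sides at that order.
Using Eq.~\eqref{eq:WY}, we therefore have
\begin{align}
 F^\lambda=W\star\tilde F^\lambda\star W^\dagger+\mathcal O(\Gamma),\qquad
 \tilde F^\lambda\equiv Y^\dagger\star F^\lambda_{\rm qp}\star Y .
 \label{eq:FW}
\end{align}
We now multiply Eq.~\eqref{eq:master} by $W^\dagger$ from the left and by $Y$ from the right.
On the right-hand side, $\tilde F^\lambda\star W^\dagger\star Y=\tilde F^\lambda+\mathcal O(\Gamma)$, so that
\begin{align}
 \Omega\star\tilde F^<=\frac i2\big(\tilde\sigma^<\star\tilde F^>-\tilde\sigma^>\star\tilde F^<\big)+\mathcal O(\Gamma^2),\qquad
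 \tilde\sigma^\lambda\equiv W^\dagger\star\sigma^\lambda\star W .
 \label{eq:reduced}
\end{align}
The right-hand side is supported on the shell at order $\Gamma$.
Thus $\tilde F^<$ is of order $\Gamma^2$ away from it, and we can define the distribution matrix by an integral across the shell,
\begin{align}
 f(\bm k,x)\equiv\int\frac{dk^0}{2\pi}\,\tilde F^<(k,x).
\end{align}

Let $\mathcal U(t,t')$ be the evolution operator generated by $h$.
In the two-time representation, Eq.~\eqref{eq:reduced} and its conjugate give $\tilde F^<(t,t')=\mathcal U(t,t')f(t')=f(t)\,\mathcal U(t,t')$ up to terms of order $\Gamma|t-t'|$.
Because $h^{[0]}$ is a multiple of the identity, the Wigner transform of $\mathcal U$ is $2\pi\delta(k^0-h)+\mathcal O(\partial^2)$.
For the same reason, the first-order Poisson brackets cancel when the two forms are averaged.
Using also the last relation in Eq.~\eqref{eq:KB}, we obtain
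\begin{align}
 \tilde F^\lambda=\pi\big\{\delta(k^0-h),f^\lambda\big\}+\mathcal O(\partial^2,\Gamma),\qquad f^<=f,\quad f^>=1+\eta f,
 \label{eq:shell}
\end{align}
where $\delta(k^0-h)=\delta(k^0-\omega)-h^{[1]}\delta'(k^0-\omega)$ at this order.

\section{Derivation of the Boltzmann equation \label{sec:Boltz}}

In this section, we evaluate both sides of the kinetic equation and then extract the source terms.

\subsection{Liouville term}

Subtracting the Hermitian conjugate from Eq.~\eqref{eq:reduced} gives
\begin{align}
 \partial_t\tilde F^<+i[h,\tilde F^<]_\star=\frac12\{\tilde\sigma^<,\tilde F^>\}_\star-\frac12\{\tilde\sigma^>,\tilde F^<\}_\star+\mathcal O(\Gamma^2).
 \label{eq:kinetic}
\end{align}
Since $h$ does not depend on $k^0$, the integral over $k^0$ replaces $\tilde F^<$ by $f$ on the left-hand side.
In the star commutator, the terms with two pairs of derivatives cancel for $h^{[0]}$ and are of third order for $h^{[1]}$.
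We arrive at the Boltzmann equation
\begin{align}
 L[f]\equiv\partial_tf+i[h,f]-\frac12\big(\PB{h}{f}-\PB{f}{h}\big)=C[f]+\mathcal O(\partial^3,\Gamma\partial^2,\Gamma^2),
 \label{eq:Boltzmann}
\end{align}
where $C[f]$ is the integral of the right-hand side of Eq.~\eqref{eq:kinetic} over $k^0/2\pi$.
The term $h^{[2]}$ enters only through the matrix commutator.
It drops out for $d=1$, and it does not contribute to the sources below.

\subsection{Collision term}

We insert Eq.~\eqref{eq:FW} for every leg in Eq.~\eqref{eq:Born}.
Each leg of $V$ is then dressed by $W$ or $W^\dagger$.
The dressed vertex again has a kernel of the form \eqref{eq:vertex}, with $V$ replaced by
\begin{align}
 \cT(k_1,\dots,k_n;x)=w_\out^\dagger Vw_\inn+\mathcal O(\partial).
\end{align}
Its leading term is the ordinary amplitude computed with the background frozen at $x$.
The first-order correction is fixed by the same composition, but it will drop out of the source.

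It is convenient to specify $C$ by its integral against a Hermitian test function $\chi(\bm k,x)$.
By the cyclicity of the trace,
\begin{align}
 \int\frac{d^4x\,d^3k}{(2\pi)^3}\,\tr(\chi C)=\sum\mathrm{Re}\big(I[B^{\rm gain}]-I[B^{\rm loss}]\big),\qquad
 I[B]\equiv\Tr\big[B_\out\cT B_\inn\cT^\dagger\big].
 \label{eq:Cweak}
\end{align}
The products in $I[B]$ are operator products, and $B_\inn$ and $B_\out$ are tensor products of one function $B_j$ per leg.
In the gain term, $B_1=\chi\star\tilde F_1^>$, the other outgoing legs carry $\tilde F_j^>$, and the incoming legs carry $\tilde F^<_j$.
In the loss term, $>$ and $<$ are interchanged.

We write the momenta of leg $j$ at the two vertices as $k_j\pm q_j/2$, and the positions of the vertices as $x\pm r/2$.
The momentum-space kernel of $B_j$ is then $\int d^4x_j\,e^{-i\epsilon_jq_j\cdot x_j}B_j(k_j,x_j)$.
This gives the exact expression
\begin{align}
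 I[B]=\int d^4x\,d^4r\prod_j\frac{d^4k_j\,d^4q_j\,d^4x_j}{(2\pi)^8}\,
 &e^{iQ\cdot r-i\sum_j\epsilon_jq_j\cdot(x_j-x)}\notag\\
 \times\,&\tr\Big[B_\out\,\cT\Big(k+\frac q2;x+\frac r2\Big)B_\inn\,\cT^\dagger\Big(k-\frac q2;x-\frac r2\Big)\Big].
\end{align}
Both $r\cdot\partial_x$ and $q_j\cdot\partial_{k_j}$ are of first order in gradients.
Expanding the two amplitudes adds $ir^\mu J_{x^\mu}+i\sum_jq_{j\mu}J_{k_{j\mu}}$ to $\cT B_\inn\cT^\dagger$, where
\begin{align}
 J_a\equiv\frac1{2i}\big(\partial_a\cT\,B_\inn\cT^\dagger-\cT B_\inn\,\partial_a\cT^\dagger\big).
\end{align}
The factor $ir^\mu$ becomes a derivative with respect to $Q_\mu$.
After an integration by parts, $iq_{j\mu}$ becomes $\epsilon_j\partial^{(j)}_\mu$, where $\partial_\mu^{(j)}$ acts only on the position argument of $B_j$.
We obtain
\begin{align}
 I[B]=\int d^4x\prod_j\frac{d^4k_j}{(2\pi)^4}\,(2\pi)^4\bigg[&\delta^4(Q)\,\tr\big(B_\out\cT B_\inn\cT^\dagger\big)
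 +\frac{\partial\delta^4(Q)}{\partial Q_\mu}\,\tr\big(B_\out J_{x^\mu}\big)\notag\\
 &+\delta^4(Q)\sum_j\epsilon_j\,\partial^{(j)}_\mu\tr\big(B_\out J_{k_{j\mu}}\big)\bigg]+\mathcal O(\Gamma\partial^2).
 \label{eq:Iexp}
\end{align}
Equations~\eqref{eq:shell}, \eqref{eq:Cweak}, and \eqref{eq:Iexp} close the Boltzmann equation.

The corrections have a simple meaning when all modes are nondegenerate.
Writing $\cT=|\cT|e^{i\varphi}$, we have $J_a=|\cT|^2B_\inn\partial_a\varphi$.
The last two terms of Eq.~\eqref{eq:Iexp} then amount to the replacements
\begin{align}
 \delta^4(Q)\to\delta^4(Q+\partial_x\varphi),\qquad x^\mu\to x^\mu+\epsilon_j\frac{\partial\varphi}{\partial k_{j\mu}}\quad\text{on leg }j
 \label{eq:shifts}
\end{align}
in the ordinary collision integral.
The legs are displaced, and the background supplies four-momentum to each collision.

\subsection{Source terms}

Let the unperturbed plasma have a constant inverse temperature $\beta$ and four-velocity $u^\mu$.
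We set $\beta^\mu=\beta u^\mu$ and $n(y)=1/(e^y-\eta)$.
In the frame of a planar wall, $u^\mu=\gamma_w(1,0,0,-v_w)$.
There are two natural local-equilibrium distributions,
\begin{align}
 f_{\rm can}=n(\beta^\mu k_\mu)\big|_{k^0=h},\qquad f_{\rm kin}=f_{\rm can}+n'\,\beta^\mu A_\mu .
\end{align}
The second one is built from the kinetic momentum and is the one used in semiclassical calculations.

We first evaluate the collision term on $f_{\rm can}$.
For this distribution, Eq.~\eqref{eq:shell} gives $\tilde F_j^>=e^{\beta\cdot k_j}\tilde F_j^<$.
The first-order term $\frac i2\PB{\chi}{\tilde F_1}$ of $B_1$ contributes $i$ times the trace of a product of two Hermitian matrices, and is removed by the real part in Eq.~\eqref{eq:Cweak}.
In all the other terms, the gain integrand is $e^{\beta\cdot Q}$ times the loss integrand.
We then use
\begin{align}
 \big(e^{\beta\cdot Q}-1\big)\delta^4(Q)=0,\qquad
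 \big(e^{\beta\cdot Q}-1\big)\frac{\partial\delta^4(Q)}{\partial Q_\mu}=-\beta^\mu\delta^4(Q).
\end{align}
The first identity eliminates the displacements, the shell shifts, and the gradient correction to $\cT$.
The second one leaves
\begin{align}
 C[f_{\rm can}]=-\beta^\mu\sum\int d\Pi\,\cN\,\tr'\,\mathrm{Im}\big(\partial_\mu\cT\,\cT^\dagger\big).
 \label{eq:Ccan}
\end{align}
Here $\mathrm{Im}\,M\equiv(M-M^\dagger)/2i$, the trace $\tr'$ runs over the outgoing legs other than leg 1, and
\begin{align}
 d\Pi=\prod_{j\ge2}\frac{d^3k_j}{(2\pi)^3}\,(2\pi)^4\delta^4(Q)\Big|_{k_j^0=\omega_j},\qquad
 \cN=\prod_{\inn}n_j\prod_{\out}(1+\eta_jn_j).
\end{align}
For a bath leg, the on-shell measure is replaced by the integral over its spectral function.

Next, consider a small perturbation $\delta f_j=n_j(1+\eta_jn_j)\xi_j$.
It changes $f_j^<$ by the relative amount $(1+\eta_jn_j)\xi_j$ and $f_j^>$ by $\eta_jn_j\xi_j$.
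At zeroth order in gradients, the collision term thus changes by
\begin{align}
 \mathbb C[\xi]=\sum\int d\Pi\,\cN\,\tr'\Big(\cT\xi_\inn\cT^\dagger-\frac12\big\{\xi_\out,\cT\cT^\dagger\big\}\Big),
 \label{eq:Clin}
\end{align}
where $\xi_\inn$ and $\xi_\out$ are the sums of $\xi_j$ over the incoming and outgoing legs.
The difference $f_{\rm kin}-f_{\rm can}$ corresponds to $\xi=-\beta^\mu A_\mu$.
Adding its contribution to Eq.~\eqref{eq:Ccan}, we obtain the collisional source
\begin{align}
 \boxed{\;S_{\rm coll}\equiv C[f_{\rm kin}]=-\beta^\mu\sum\int d\Pi\,\cN\,\tr'\,\mathrm{Im}\big(\cD_\mu\cT\,\cT^\dagger\big)\;}
 \label{eq:Scoll}
\end{align}
with the covariant derivative
\begin{align}
 \cD_\mu\cT=\partial_\mu\cT-iA_{\mu,\out}\cT+i\cT A_{\mu,\inn}.
\end{align}
Under $w_j\to w_jU_j$, both $\cT$ and $\cD_\mu\cT$ are multiplied by $U_\out^\dagger$ on the left and $U_\inn$ on the right.
Hence $S_{\rm coll}\to U_1^\dagger S_{\rm coll}U_1$, and the source cannot be removed by a choice of basis.
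For nondegenerate modes, Eq.~\eqref{eq:Scoll} is the equilibrium collision rate weighted by $\beta^\mu\sum_j\epsilon_j(k_{j\mu}+A_{j\mu})$, with $Q$ fixed by Eq.~\eqref{eq:shifts}.
This weight is the energy, in units of the temperature, that the quasiparticles gain in the plasma frame.
The source vanishes for a wall at rest in the plasma.

Writing $f=f_{\rm kin}+\delta f$, the Boltzmann equation becomes
\begin{align}
 L[\delta f]-\big(C[f_{\rm kin}+\delta f]-C[f_{\rm kin}]\big)=S_{\rm flow}+S_{\rm coll},\qquad S_{\rm flow}\equiv-L[f_{\rm kin}].
\end{align}
For a planar steady wall, we write $p$ for the canonical momentum along $z$, and $\omega_z$ and $\omega_p$ for derivatives of $\omega$.
We have $-L[f_{\rm can}]=v_w\partial_zf_{\rm can}$ and $f_{\rm kin}-f_{\rm can}=-\beta\gamma_wv_wn'A_z$, so that
\begin{align}
 \frac{S_{\rm flow}}{\beta\gamma_wv_w}=n'\big(\omega_z+\partial_zh^{[1]}+i[h^{[1]},A_z]+\omega_p\partial_zA_z-\omega_z\partial_pA_z\big)+\beta\gamma_wn''\omega_z\big(h^{[1]}-v_wA_z\big).
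\end{align}
Substituting Eq.~\eqref{eq:h1}, we find
\begin{align}
 \frac{S_{\rm flow}}{\beta\gamma_wv_w}=n'\big(\omega_z+\cD_z\delta\omega+\omega_z\mathcal F\big)+\beta\gamma_wn''\omega_z\delta\omega+\big(A_p\partial_z-A_z\partial_p\big)(n'\omega_z),
 \label{eq:Sflow}
\end{align}
where $\cD_z\delta\omega=\partial_z\delta\omega-i[A_z,\delta\omega]$ and $\mathcal F=\partial_zA_p-\partial_pA_z-i[A_z,A_p]$.
The last term only re-expresses the leading source $n'\omega_z$ in the kinetic variables $(z+A_p,\,p-A_z)$.
The others give the semiclassical force for a general self-energy.

\section{CP-violating sources \label{sec:CP}}

In this section, we show that Eq.~\eqref{eq:Scoll} has a CP-odd part in the models commonly used for EWBG, and we test the result against an exact solution.

\subsection{A phase removable by a local rephasing \label{sec:rule}}

Suppose that CP is violated only by a phase $\theta(x)$, which is removed from all masses and couplings by writing $\Phi=e^{i\theta X}\Phi_0$ with a Hermitian generator $X$.
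CP-odd terms are then odd in $\theta$ and contain at least one derivative of it.
In particular, the CP-odd part of the neglected $\mathcal O(\Gamma^2)$ terms is of order $\Gamma^2\partial$.
Within the Born approximation, the CP-odd part of Eq.~\eqref{eq:Boltzmann} is therefore complete at orders $\partial^2$ and $\Gamma\partial$.

We choose the basis $w=e^{i\theta X}w_0$, where $w_0$ belongs to the theory with $\theta=0$.
The leading amplitudes do not depend on $\theta$ in this basis, so that Eq.~\eqref{eq:Ccan} is CP even.
The $\theta$-dependent part of the connection is $-\langle X\rangle\partial_\mu\theta$, where $\langle X\rangle\equiv\frac12w^\dagger\{\rho,X\}w$.
Consequently,
\begin{align}
 S_{\rm coll}^{\rm odd}=\mathbb C\big[\beta^\mu\partial_\mu\theta\,\langle X\rangle\big].
 \label{eq:rule}
\end{align}
The source can thus be added to an existing calculation without new matrix elements.
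In the wall frame, one replaces the chemical potential of each mode by $\mu-\gamma_wv_w\theta'\langle X\rangle$ in the collision term only.

To see when Eq.~\eqref{eq:rule} vanishes, we contract Eq.~\eqref{eq:Clin} with $\xi$ and sum over multiplets.
Each process contributes $\tr(\xi_\out\cT\xi_\inn\cT^\dagger-\xi_\out^2\cT\cT^\dagger)$.
Its inverse has the same weight $\cN$, and the two add up to $-\|\xi_\out\cT-\cT\xi_\inn\|^2$, where $\|M\|^2=\tr\,MM^\dagger$.
For a perturbation $\xi=\beta\mu_X\langle X\rangle$ around $f_{\rm kin}$, collisions therefore change the charge $q_X=\sum\int d^3k\,\tr(\langle X\rangle f)/(2\pi)^3$ at the rate
\begin{align}
 \dot q_X\big|_{\rm coll}&=-\kappa\,\big(\mu_X+u^\mu\partial_\mu\theta\big),
 \label{eq:qdot}\\
 \kappa&=\beta\sum_{\rm pairs}\int\frac{d^3k_1}{(2\pi)^3}\,d\Pi\,\cN\,\big\|\langle X\rangle_\out\cT-\cT\langle X\rangle_\inn\big\|^2\ \ge0 .
 \label{eq:kappa}
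\end{align}
Here we have displayed the relaxation term and the CP-odd source.
If $\kappa=0$, then $\langle X\rangle_\out\cT=\cT\langle X\rangle_\inn$, and Eq.~\eqref{eq:rule} vanishes.
If $\kappa>0$, it has a nonzero moment.
Hence, wherever $u\cdot\partial\theta\neq0$, the CP-odd collisional source vanishes if and only if $\langle X\rangle$ is conserved in every collision.
A transport equation that relaxes $q_X$ must contain a source with the same coefficient.
Equation~\eqref{eq:qdot} has the form used in spontaneous baryogenesis~\cite{CKN2,JPT}.
Here it follows from the Kadanoff--Baym equations, with the masses, mixing, and spin coherence kept in $\kappa$.

\subsection{Bosons \label{sec:bosons}}

We consider two complex scalars $(\phi_L,\phi_R)$ with an off-diagonal mass $M^2_{RL}\propto e^{i\theta}$ and flavor-diagonal interactions, so that $X=\mathrm{diag}(0,1)$.
For well-separated masses, the two modes are
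\begin{align}
 w_1=N_1\begin{pmatrix}c\\ e^{i\theta}s\end{pmatrix},\qquad
 w_2=N_2\begin{pmatrix}-s\\ e^{i\theta}c\end{pmatrix},
\end{align}
where $c=\cos\vartheta$, $s=\sin\vartheta$, and $N_i^2\simeq1/2\omega_i$.

We first take a given dispersive self-energy $\Pi_{\mathcal H}=\mathrm{diag}(\Pi_L(k),\Pi_R(k))$.
The angle $\vartheta$ then depends on momentum.
On the shell of mode 1, we have $\bar D=-\Delta\,e_2e_2^\dagger$, where $e_2=(-s,e^{i\theta}c)^{\rm T}$ and $\Delta$ is the second eigenvalue of $M^2+\Pi_{\mathcal H}$ minus the first.
Furthermore,
\begin{align}
 e_2^\dagger\partial_zw_1=N_1(\partial_z\vartheta+isc\,\theta'),\qquad
 e_2^\dagger\partial_pw_1=N_1\partial_p\vartheta,\qquad
 \partial_p\vartheta=-\frac{sc}{\Delta}\,\partial_p(\Pi_R-\Pi_L),
\end{align}
where $\partial_p$ is taken along the shell.
Equation~\eqref{eq:domega} gives
\begin{align}
 \delta\omega_1=\frac{N_1^2}{4}\,\theta'\sin^22\vartheta\;\partial_p(\Pi_R-\Pi_L).
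\end{align}
The sign is reversed for antiparticles.
The bosonic shell therefore has a CP-odd shift at first order, which disappears in the flavor-universal limit of ref.~\cite{EMT}.

We next neglect the momentum dependence of $\Pi_{\mathcal H}$, so that this shift is absent, and couple the scalars to a bath operator $O$ through $(y_L|\phi_L|^2+y_R|\phi_R|^2)\,O$.
In this case $\langle X\rangle_1=s^2$ and $\langle X\rangle_2=c^2$.
Processes involving only one of the two modes conserve $\langle X\rangle$.
The conversion $2\to1$ has $|\cT|^2=(y_L-y_R)^2\sin^22\vartheta/(16\omega_1\omega_2)$, as does the crossed process that creates mode 1 together with the antiparticle of mode 2.
Let $R_{12}(\bm k)=\sum\int d\Pi\,\cN|\cT|^2$ be their total equilibrium rate.
Equation~\eqref{eq:rule} gives
\begin{align}
 S^{\rm odd}_{{\rm coll},1}=-\beta\gamma_wv_w\,\theta'\cos2\vartheta\;R_{12}(\bm k).
\end{align}
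Thus, for $y_L\ne y_R$, the flavor-diagonal Boltzmann equation has a CP-violating source of first order in gradients, although it has no CP-violating force.
Neither a mass degeneracy nor an off-diagonal distribution is needed.

\subsection{Fermions \label{sec:fermions}}

We consider a Dirac fermion with the mass $M_0+i\gamma^5M_5=me^{i\theta\gamma^5}$ and vector interactions, for which $X=-\gamma^5/2$.
Neglecting $\Sigma_{\mathcal H}$, we have $w^\dagger\gamma^5w=\bm\sigma\cdot\bm k/\omega$ for particles and antiparticles alike, where $\bm\sigma$ acts on the spin doublet.
Hence
\begin{align}
 S^{\rm odd}_{\rm coll}=\mathbb C\Big[\beta\gamma_wv_w\theta'\,\frac{\bm\sigma\cdot\bm k}{2\omega}\Big].
 \label{eq:Sfermion}
\end{align}
For scattering $\bm k\to\bm k'$ on the bath, with helicities $\varsigma,\varsigma'=\pm1$, the norm in Eq.~\eqref{eq:kappa} is
\begin{align}
 \frac14\sum_{\varsigma,\varsigma'}|\cT_{\varsigma'\varsigma}|^2\bigg(\varsigma'\frac{|\bm k'|}{\omega'}-\varsigma\frac{|\bm k|}{\omega}\bigg)^2 .
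\end{align}
For $m\ne0$, this is positive for every collision that flips the helicity or changes the speed.
Gauge interactions alone therefore generate a CP-odd source, even though their couplings are real and their damping does not distinguish the chiralities.

If a Yukawa coupling $ye^{i\theta}\overline{\psi_L}\phi\psi_R$ carries the same phase, we take $X=-P_R$.
For $m=0$, each Yukawa process changes $\langle X\rangle$ by one unit, and its net rate is proportional to
\begin{align}
 \mu_R+\mu_\phi-\mu_L+\gamma_wv_w\theta' .
\end{align}
This contribution is not suppressed by the fermion mass.

For wall profiles that are functions of $z/L_w$, the source~\eqref{eq:Sfermion} scales as $1/L_w$, whereas the force source~\eqref{eq:force} scales as $1/L_w^2$.
The integral of the collisional source across the wall is thus independent of $L_w$, while that of the force source decreases as $1/L_w$.
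Their ratio grows as $\Gamma L_w$.

\subsection{An exact stationary state \label{sec:exact}}

Let the fermion of section~\ref{sec:fermions} have a constant $m>0$ and a uniformly winding phase $\theta=qz$.
We take interactions that are invariant under local axial rotations.
Examples are a vector current--current coupling, or a gauge coupling with a second fermion of opposite phase to cancel the anomaly.
In terms of $\psi_0=e^{i\theta\gamma^5/2}\psi$, the Hamiltonian is
\begin{align}
 H=H\big|_{\theta=0}-\frac q2\int d^3x\,\psi_0^\dagger\Sigma^3\psi_0 ,
\end{align}
where $\Sigma^3=\gamma^0\gamma^3\gamma^5$.
It commutes with the total momentum $P_z$ constructed from $\psi_0$ and the other fields.
Therefore, the density matrix
\begin{align}
 \hat\varrho\propto\exp\big[-\beta\gamma_w(H+v_wP_z)\big]
\end{align}
is stationary at any coupling.
At weak coupling, its distribution is $f_{\rm can}$ in the basis $w=e^{-i\theta\gamma^5/2}w_0$.

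In this basis, $h$ and $\cT$ are independent of $z$.
Thus $L[f_{\rm can}]=0$, and Eq.~\eqref{eq:Ccan} gives $C[f_{\rm can}]=0$.
Our equation reproduces the exact state.

In contrast, the semiclassical force vanishes in this background, because $m^2$ and $m^2\theta'$ are constant.
An equation without the collisional source therefore has the stationary solution $f_{\rm kin}$.
The two distributions differ by $f_{\rm can}-f_{\rm kin}=\beta\gamma_wv_wn'q\,\bm\sigma\cdot\bm k/2\omega$.
Summing over spins, particles, and antiparticles, the axial charge densities differ by
\begin{align}
 j_5^0[f_{\rm can}]-j_5^0[f_{\rm kin}]=2\beta\gamma_wv_wq\int\frac{d^3k}{(2\pi)^3}\,\frac{\bm k^2}{\omega^2}\,n'
 \ \xrightarrow{\ \beta m\ll1\ }\ -\frac{\gamma_w^2v_wq}{6\beta^2}.
 \label{eq:mismatch}
\end{align}
The same limit is obtained if $f_{\rm kin}$ is restricted to its spin-diagonal part, as in appendix~\ref{sec:force}.
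The discrepancy is of first order in gradients and is suppressed neither by the coupling nor by the mass.
It is independent of the coupling because the source and the relaxation term in Eq.~\eqref{eq:qdot} share the coefficient $\kappa$.
Consequently, the collision term cannot in general be evaluated at zeroth order in gradients with conserved kinetic momenta.

\section{Conclusions \label{sec:concl}}

In this paper, we derived the Boltzmann equation for EWBG with a spacetime-dependent self-energy of arbitrary flavor, spin, and chiral structure.
We removed the off-shell tails of the Wightman functions by an exact subtraction, reduced the Kadanoff--Baym equations to each quasiparticle multiplet, and expanded the Liouville and collision terms to the same accuracy.

The collision term contains the source~\eqref{eq:Scoll}, which is fixed by the covariant derivative of the local scattering amplitude.
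For a removable phase, it is obtained by shifting the chemical potentials in the collision term, and its CP-odd part vanishes only if collisions conserve the expectation value of the rephasing generator.
For bosons, we found both a CP-odd shell shift and a CP-odd collisional source.
For fermions, gauge and Yukawa interactions generate the source, and the exact state of section~\ref{sec:exact} shows that it is required.

Our derivation is an expansion in gradients and in the width, with collisions in the Born approximation.
It does not apply to thin walls or to modes whose widths are comparable to their energies.
If CP is violated already in a homogeneous background, loop-induced rate asymmetries give further sources that we have not included.
Sphaleron transitions must also be added separately.
We have not computed the baryon asymmetry in a specific model.
That requires solving the full transport network, in which diffusion and strong sphalerons determine how much of the additional charge reaches the symmetric phase.

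\appendix

\section{Comparison with earlier results \label{sec:compare}}

In this appendix, we specialize our formulas to the cases treated previously.

\subsection{The fermionic shell function}

Consider a planar steady wall with $D^{[1]}=0$, and write $w=\sqrt Z\,e|_{k^0=\omega}$.
For $a,b\in\{0,z,p\}$, where $0$ denotes $k^0$, we define the following quantities using partial derivatives:
\begin{align}
 \mathsf a_a=ie^\dagger\partial_ae,\qquad g_{ab}=\frac{iZ}2\big(\partial_ae^\dagger\bar D\,\partial_be-\partial_be^\dagger\bar D\,\partial_ae\big).
\end{align}
Differentiating $D^{[0]}e=\ell e$ gives $\rho e=e/Z-\bar D\partial_0e$, and derivatives along the shell are $\partial_a+\omega_a\partial_0$.
Therefore $A_a=\mathsf a_a+\omega_a\mathsf a_0-g_{0a}$ and $\delta\omega=g_{zp}+\omega_zg_{0p}+\omega_pg_{z0}$.
Equation~\eqref{eq:h1} becomes
\begin{align}
 h^{[1]}=g_{zp}-\omega_p\mathsf a_z+\omega_z\mathsf a_p .
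\end{align}
The last two terms are absorbed into the definition of the phase-space variables.

In a spin and flavor sector of ref.~\cite{EMT}, the operator has the form $D^{[0]}=\mathcal K^0-\bm b\cdot\bm\sigma$ in chiral space, with $\bm b=(\mathcal M_R,\mathcal M_I,\mathcal K_z)$.
On the shell, $|\bm b|=\mathcal K^0$ and $\bar D=2\mathcal K^0(1-ee^\dagger)$.
Using $i(\partial_ze^\dagger\partial_pe-\text{c.c.})=-\bm b\cdot(\partial_z\bm b\times\partial_p\bm b)/2|\bm b|^3$, we find that $g_{zp}$ shifts the shell function $(\mathcal K^0)^2-\bm b^2$ by
\begin{align}
 \delta\Omega^2=-\frac{2\mathcal K^0}{Z}\,g_{zp}=\frac{\bm b\cdot(\partial_z\bm b\times\partial_p\bm b)}{\mathcal K^0}.
\end{align}
If only the tree-level masses depend on $z$, then $\partial_z\bm b=(m_R',m_I',0)$, and this is the shift $\delta\Omega^2_{s,i}$ of ref.~\cite{EMT}.

\subsection{The semiclassical force \label{sec:force}}

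Without self-energies, the spin $s=\pm1$ along $z$, measured in the frame with no parallel momentum, is conserved~\cite{KPSW2}.
Let $E_z^2=p^2+m^2$.
In this spin basis, the dispersion relation of ref.~\cite{JPT} gives $h^{[1]}=-s\theta'E_z/2\omega$, and the diagonal entries of the connection are $A_z=s\theta'p/2E_z$ and $A_p=0$.
Keeping only the diagonal entries, we have $\delta\omega=-sm^2\theta'/2\omega E_z$ and $\mathcal F=-sm^2\theta'/2E_z^3$.
In kinetic variables, Eq.~\eqref{eq:Sflow} then gives
\begin{align}
 S^{\rm odd}_{\rm flow}=-s\beta\gamma_wv_w\bigg[\frac{(m^2\theta')'}{2\omega E_z}\,n'-\frac{m^2(m^2)'\theta'}{4\omega^2E_z}\Big(\frac{n'}{\omega}-\beta\gamma_wn''\Big)\bigg],
 \label{eq:force}
\end{align}
which is the standard semiclassical source~\cite{FH,CK}.

\subsection{A linearly coupled bath}

Suppose that $\sigma^<=n(\beta\cdot k)\,\Gamma(k)$ with a given matrix $\Gamma(k)$.
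This is a process with two legs and $\cT=w^\dagger$, in which the bath leg has the spectral function $\Gamma$.
Equation~\eqref{eq:Scoll} reduces to
\begin{align}
 S_{\rm coll}=-\beta^\mu n(1+\eta n)\bigg[\frac i2\big(w^\dagger\Gamma\partial_\mu w-\partial_\mu w^\dagger\Gamma w\big)-\frac12\big\{A_\mu,w^\dagger\Gamma w\big\}\bigg].
\end{align}
By Eq.~\eqref{eq:A}, this vanishes when $\Gamma\propto\rho$.
An equilibrium self-energy with flavor-blind scalar damping therefore does not reveal the collisional source.

For the scalars of section~\ref{sec:bosons} with $\Gamma=4k^0\,\mathrm{diag}(\Gamma_L,\Gamma_R)$, we obtain in the plasma frame
\begin{align}
 S_{{\rm coll},i}=-2\beta\,n_i(1+n_i)\,s^2c^2(\Gamma_L-\Gamma_R)\,\partial_t\theta .
\end{align}
The relaxation rates are $2\Gamma_i$, with $\Gamma_1=c^2\Gamma_L+s^2\Gamma_R$ and $\Gamma_2=s^2\Gamma_L+c^2\Gamma_R$.
For $\Gamma_iL_w\gg1$, the induced perturbation is $\delta f_i=S_{{\rm coll},i}/2\Gamma_i$, with the opposite sign for antiparticles.
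Its contribution to the $\phi_L$ charge density is
\begin{align}
 -2\beta s^2c^2(\Gamma_L-\Gamma_R)\,\partial_t\theta\int\frac{d^3k}{(2\pi)^3}\bigg[\frac{c^2n_1(1+n_1)}{\Gamma_1}+\frac{s^2n_2(1+n_2)}{\Gamma_2}\bigg].
\end{align}
This agrees, in sign and normalization, with the width-dependent term in Eq.~(3.23) of ref.~\cite{Ning}, which was obtained from the poles of resummed propagators.

\subsection{The VEV-insertion approximation}

It was shown in ref.~\cite{Kainulainen} that the VIA source and the VIA relaxation term are proportional to one and the same pinch-singular integral.
Equation~\eqref{eq:qdot} also has a common coefficient for the two terms, but this coefficient is a physical relaxation rate computed with the mass resummed.
Our result thus supports the form of the VIA source, without justifying its coefficient.
It is also consistent with the cancellation found in ref.~\cite{PVW}, since $C[f_{\rm kin}]$ vanishes at zeroth order in gradients.

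\end{document}
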